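\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{informal}{Informal Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Stack}{\mathrm{Stack}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\ALG}{\texttt{ALG}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\tO}{\widetilde{O}}

\title{Strategic Robustness Reduces to External Regret in Every Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a learner who plays an arbitrary game for $T$ rounds against a strategic optimizer. She wants low \emph{regret}, and she wants \emph{strategic robustness}: the optimizer should not beat his Stackelberg value by manipulating her algorithm. In single-item auctions, online linear optimization achieves both goals~\cite{CLWZ26,Zha26}. In general games, the known methods minimize some form of swap regret or solve auxiliary games over the optimizer's strategy space.

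We show that neither is needed once the learner sees what the optimizer earns, as a buyer sees her own payments. We give a black-box reduction that turns any algorithm with high-probability external regret $R$ into a learner with regret $\tO(R+\sqrt T)$ who concedes only $\tO(R+\sqrt T)$ beyond the Stackelberg value. It applies to every game, under full or partial feedback, and the only thing it must be told about the game is the Stackelberg value. With full information, even this number is unnecessary. For Bayesian games with $K$ actions and arbitrary type spaces, we obtain the rate $\tO(\sqrt{T\log K})$ with full information and an unknown prior, and $\tO(\sqrt{KT})$ with bandit feedback and a known prior. Up to logarithms, these are the optimal rates for regret alone. Two lower bounds mark the limits of the result. The rate degrades to $\Omega(T^{2/3})$ if the learner has neither full information nor the Stackelberg value, or if she must cap two payoffs at once.
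\end{abstract}

\section{Introduction}

Learning algorithms make repeated economic decisions for their users: they place bids, respond to prices, and act on contracts. The other party is often a platform that knows the algorithm and plans against it. We call this party the \emph{optimizer}.

A learner in this position wants two guarantees. The first is \emph{no regret}: she should do about as well as her best fixed strategy in hindsight. The second is \emph{strategic robustness}: the optimizer should earn no more per round than his \emph{Stackelberg value}, the payoff he gets by committing to one mixed strategy against a best-responding opponent. For a seller, this value is at most the revenue of the optimal one-shot mechanism.

The first guarantee does not imply the second. A seller can extract almost the entire surplus from a buyer who runs multiplicative weights~\cite{BMSW18}. Cai, Luo, Wei and Zheng~\cite{CLWZ26} showed that in first-price auctions the remedy is simple. Any online linear optimization (OLO) algorithm gives both guarantees when it is fed the gradients of a concave reformulation of the bidding problem. They asked how simple algorithms, other than no-swap-regret algorithms, can achieve robustness in other games. We answer the most general form of this question.
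\begin{equation}
\textit{Do external regret minimizers suffice to build robust learners in every game?} \tag{$\star$}
\end{equation}

\paragraph{Robust Learning inside and outside Auctions.}
The first robust bidding algorithm, due to Braverman, Mao, Schneider and Weinberg~\cite{BMSW18}, works with bandit feedback and concedes excess revenue of order $T^{3/4}$. Kumar, Schneider and Sivan~\cite{KSS24} reached $O(\sqrt T)$ by gradient ascent in quantile space. This was extended to all OLO algorithms in~\cite{CLWZ26} and, for monotone auctions with many bidders, by Zhao~\cite{Zha26}. These three $\sqrt T$ results need full information and one-dimensional values, and their proofs rest on identities from Myerson's theory.

General games appear to be different. Gradient ascent is manipulable in a $3\times3$ game~\cite{FST26}. Low swap regret gives robustness~\cite{DSS19}, and it is necessary for a learner who must be robust against every optimizer payoff~\cite{MMSS22}. Its counterpart in Bayesian and polytope games is profile swap regret~\cite{ACMMSS25,AFFLS26}. These guarantees are expensive. With $K$ actions, average swap regret $\varepsilon$ takes a number of rounds that is either nearly linear in $K$ or exponential in a power of $1/\varepsilon$~\cite{DDFG24,PR24}, whereas external regret takes $O(\varepsilon^{-2}\log K)$ rounds. The resulting bounds on the optimizer's gain also involve game-dependent constants~\cite{Har26} or the dimension of his strategy space~\cite{ACMMSS25,FST26}.

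As noted in~\cite{CFLW26}, the auction results use two special features: the structure of the game, and knowledge of the optimizer's payoff. We show that the first is not needed at all, and that it is enough to \emph{observe} the second.

\subsection{Our Contributions}

Throughout, $\tO$ hides factors polylogarithmic in $T$. The \emph{excess} is the optimizer's total payoff minus $T$ times his Stackelberg value.

\paragraph{A Reduction for Every Game and Every Feedback Model.}
Our main result is Theorem~\ref{thm:known}.

\begin{informal}
Take any game in which the learner observes the optimizer's realized payoff, and any algorithm with high-probability external regret $R$ in that game. Given the Stackelberg value, one can construct a learner whose regret and excess are both $\tO(R+\sqrt T)$.
\end{informal}

Here the algorithm must have regret $R$ for linear combinations of the two players' payoffs (Definition~\ref{def:base}). The reduction keeps polylogarithmically many copies of it. In each round it flips a few coins, calls one copy, and updates one number. It computes no fixed point and holds no model of the optimizer's strategy set. It adds no game-dependent constant and needs no genericity assumption.

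With bandit feedback the rate is $\tO(\sqrt{KT})$, also in Bayesian games with a known prior on an arbitrary type space (Corollary~\ref{cor:bandit}). In the auction model of~\cite{BMSW18}, this improves the excess revenue from $T^{3/4}$ to $\tO(\sqrt{KT})$. The same rate holds per buyer with many buyers and non-monotone auction rules (Corollary~\ref{cor:auction}).

\paragraph{Unknown Stackelberg Value.}
The Stackelberg value depends on the prior and on all the optimizer's options, and it is NP-hard to compute in Bayesian games~\cite{CS06}. With full information it can be dispensed with (Theorem~\ref{thm:unknown} and Corollary~\ref{cor:full}).

\begin{informal}
In every full-information game with payoffs linear in the learner's strategy, any OLO algorithm with regret $R$ yields a learner with regret and excess $\tO(R+\sqrt T)$. In every full-information Bayesian game with $K$ actions, both are $\tO(\sqrt{T\log K})$. The learner needs neither the Stackelberg value, nor the prior, nor the optimizer's strategy set.
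\end{informal}

So the answer to the title question of~\cite{CLWZ26} is yes in all these games. By the lower bounds quoted above, the rate $\tO(\sqrt{T\log K})$ is out of reach for swap regret. In first-price auctions with full information, the specialized bounds of~\cite{CLWZ26} remain sharper than ours.

\paragraph{Limits of the Reduction.}
With bandit feedback and an unknown Stackelberg value, regret or excess must be $\Omega(T^{2/3})$ (Theorem~\ref{thm:lb-bandit}). Capping two optimizer payoffs at once in an unknown game also costs $\Omega(T^{2/3})$, even with full information (Theorem~\ref{thm:lb-two}). Hence our $\sqrt T$ rate is not an instance of a general principle for two objectives. It depends on one of the objectives being the utility that defines best responses.

\subsection{Technical Overview}

Let $u$ and $v$ be the payoffs of the learner and the optimizer, and let $V$ be the Stackelberg value. We treat robustness as a budget of $V$ per round on $v$. The standard tool is a multiplier $\lambda_t$ that rises after overspending, together with a regret minimizer for $u-\lambda_t(v-V)$.

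If $\lambda_t$ were constant, the analysis would be immediate, because the best response in hindsight respects the budget on average. But $\lambda_t$ moves, and that best response may overspend exactly when $\lambda_t$ is large. One can run a separate copy for each of $M$ rounded values of $\lambda_t$. This costs $\sqrt{MT}+T/M$, which is at least $T^{2/3}$.

\paragraph{Geometric Routing.}
We remove the rounding error altogether. Suppose $\lambda_t\in[c,2c)$. The round passes down a chain of copies, and each copy that it reaches keeps it with probability $c/\lambda_t$. Let $S_k$ be the set of rounds that reach copy $k$, and let $z_k$ be a best response to the optimizer's play on $S_k$. We compare copy $k$ with $z_k$ on the rounds $S_k\setminus S_{k+1}$ that it keeps. Two things happen.
\begin{itemize}
\item A round is kept with probability $c/\lambda_t$ and then has weight $\lambda_t$, so all rounds of $S_k$ have the same expected weight $c$. Since $z_k$ respects the budget on $S_k$, its penalty is nonpositive up to sampling error.
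\item The utility of $z_k$ on the kept rounds is at least $U^*(S_k)-U^*(S_{k+1})$, where $U^*(S)$ is the best fixed utility on $S$. These differences telescope to $U^*(S_1)$.
\end{itemize}
Each copy keeps more than half of its rounds on average, so the chain has logarithmic length. One chain for each power of two $c$ covers all multipliers.

\paragraph{Pacing with Rebates.}
We update $\lambda_t$ multiplicatively. A general game has no null action that stops all spending, so $\lambda_t$ may have to grow large, and the regret of a copy is proportional to its multiplier. We pay for this regret with a small \emph{rebate} on each chain, an extra amount that the optimizer is allowed to earn.

\paragraph{Handling an Unknown Value.}
With full information the learner can measure her own regret. She starts from an underestimate of $V$ and grants just enough rebates to keep her regret small. The optimizer then earns at most the underestimate plus four times its error. His observed earnings therefore certify a better underestimate. With slowly growing epochs, what was saved in earlier epochs pays for the factor four.

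\subsection{Additional Related Works}

Suppose the learner knows the entire game and its Stackelberg value and has full information. Then both guarantees follow from Blackwell approachability~\cite{Bla56,BS15}, at the price of solving a zero-sum game over the optimizer's strategy space in each round. See~\cite{ACS25} for the design of learners against known optimizer types. Approachability in \emph{unknown} games is harder~\cite{MPS14}. For the related problem of opportunistic approachability, the published dimension-free cumulative rates are $T^{3/4}$ for an efficient algorithm and $T^{2/3}$ for an inefficient one~\cite{MMOSZ26}. Recent work treats robustness for budgeted learners~\cite{FST26} and for several learners jointly~\cite{CFLW26}. Like the swap regret literature, these two papers protect against all optimizer payoffs, while we protect against the observed one.

Several of our ingredients are standard. Multipliers combined with black-box regret minimizers are used in budgeted learning~\cite{BG19,ISSS22}, where vanishing adversarial regret is impossible in general~\cite{MTY09}. Running copies of an algorithm on selected rounds is a familiar device from~\cite{BM07}. Our multiplier update is of the \textsc{Prod} type~\cite{CMS07}. Deriving martingale inequalities from regret bounds is the method of~\cite{RS17}. To our knowledge, geometric routing and its telescoping analysis are new.

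\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $z^+=\max\{z,0\}$, and we assume $T\ge4$. All maps are assumed measurable.

\paragraph{Game.}
The learner has a strategy set $\X$ and the optimizer has a strategy set $\Y$. Their payoffs are $u,v:\X\times\Y\to[-1,1]$, extended linearly to finitely supported distributions $\mu$ on $\Y$. Let $\BR(\mu)=\arg\max_{x\in\X}u(x,\mu)$. The Stackelberg value is
\[
\Stack:=\sup_{\mu}\ \min_{x\in\BR(\mu)}v(x,\mu).
\]
We assume that the maximum and the minimum are attained, as they are in all our examples.

Ties are broken against the optimizer, so $\Stack$ is at most the usual Stackelberg value. No smaller cap is possible in a finite game. Indeed, an optimizer who samples independently from $\mu$ forces a no-regret learner into $\BR(\mu)$ in all but $o(T)$ rounds, in expectation.

\paragraph{Repeated play.}
In round $t\in[T]$ the players choose $x_t\in\X$ and $y_t\in\Y$. The optimizer may use his own randomness and the entire past, including the learner's earlier coins. He does not see her coins of round $t$.

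The learner then receives a \emph{signal}, drawn from a distribution that depends only on $(x_t,y_t)$. The signal contains a number $\hat v_t\in[-1,1]$ with mean $v(x_t,y_t)$, the optimizer's realized payoff. Its other contents are arbitrary.

\paragraph{Regret and strategic robustness.}
For a set $S$ of rounds, let
\[
U^*(S):=\max_{x\in\X}\sum_{s\in S}u(x,y_s),\qquad \Reg(S):=U^*(S)-\sum_{s\in S}u(x_s,y_s).
\]
The regret is $\Reg([T])$, and the excess is $\sum_t v(x_t,y_t)-T\cdot\Stack$. If $S$ and $S'$ are disjoint, then $\Reg(S\cup S')\le\Reg(S)+\Reg(S')$.

\subsection{Base Learners}

In the \emph{scalarized game}, an adaptive adversary chooses $y_t$ together with coefficients $a_t\ge0$ and $b_t$ satisfying $a_t+|b_t|\le1$. An algorithm simultaneously chooses $x_t$ and earns $a_tu(x_t,y_t)+b_tv(x_t,y_t)$. It then sees $(a_t,b_t)$ and the signal.

\begin{definition}\label{def:base}
An algorithm $\ALG$ is an \emph{$(R,\delta)$-base learner} if, against every adaptive adversary, its external regret over $T$ rounds of the scalarized game is at most $R$ with probability at least $1-\delta$.
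\end{definition}

The bound then holds on all prefixes simultaneously, with the same probability. This is because the adversary can switch to $a_t=b_t=0$ as soon as the regret exceeds $R$. If $u$ and $v$ are linear in $x$ and are revealed after each round, then a base learner is just an OLO algorithm.

We take $\delta\le1/2$ and, increasing $R$ if necessary, $R\ge\sqrt{2T\ln(1/\delta)}$. We fix
\[
m:=\lceil\log_2(T/\delta)\rceil,\qquad \rho:=7mR,\qquad L:=3+2\log_2T.
\]
Note that $\rho\ge7\sqrt T$.

\subsection{Bayesian Games}

In a Bayesian game the learner has $K\ge2$ actions. In each round she draws a fresh private type $\theta_t\sim F$ from an arbitrary type space. The payoffs are $u(\theta,i,y),v(\theta,i,y)\in[-1,1]$.

A strategy $x\in\X$ maps types to distributions on $[K]$, and $u(x,y)$ and $v(x,y)$ are the expected payoffs. The learner chooses $x_t$, plays $i_t\sim x_t(\theta_t)$, and sets $\hat v_t=v(\theta_t,i_t,y_t)$. Regret is thus measured against all maps from types to actions. A normal-form game is the case of a single type.

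With \emph{full information}, she sees the functions $u(\cdot,i,y_t)$ and $v(\cdot,i,y_t)$ for all $i$. With \emph{bandit feedback}, she sees them only for $i=i_t$. For example, a bidder who sees her allocation and payment knows what any type would have gained from the bid that she placed.

\section{Any Base Learner Yields Strategic Robustness}

Let $\eta:=1/(4\rho)$, and let $\lmin$ be the largest power of two that is at most $1/\sqrt T$. The \emph{level} of a multiplier $\lambda$ is $\lfloor\log_2\lambda\rfloor$, and the level of $\lmin$ is the \emph{lowest level}. Both of our reductions use Algorithm~\ref{alg:main}, with different targets and rebates.

\begin{algorithm}[ht]
\caption{Robust Learning via Geometric Routing}\label{alg:main}
\KwIn{A base learner $\ALG$, a target $\gamma\in[-1,1]$, and a rule for rebates $w_t\ge0$}
Set $\lambda_1=\lmin$\;
\For{$t=1,2,\dots$}{
Let $\ell_t=\lfloor\log_2\lambda_t\rfloor$ and $\alpha_t=2^{\ell_t}/\lambda_t\in(1/2,1]$\;
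Flip coins with heads probability $\alpha_t$ until the first head, and let $\kappa_t$ be the number of flips\;
Play the strategy $x_t$ proposed by the copy $\ALG_{\ell_t,\kappa_t}$, creating this copy if it is new\;
Give that copy the signal and the coefficients $(a_t,b_t)=(1,-\lambda_t)/(1+2^{\ell_t+1})$\;
Compute $w_t$ and set $\lambda_{t+1}=\max\{\lmin,\ \lambda_t+\eta(\lambda_t(\hat v_t-\gamma)-w_t)\}$\;
}
\end{algorithm}

Let $I_{\ell,t}:=\{s\le t:\ell_s=\ell\}$. Since $\lmin\le\lambda_{t+1}\le2\lambda_t$, the levels of the first $T$ rounds lie in a fixed set of $T$ integers. All union bounds over levels refer to this set.

\subsection{Geometric Routing Handles a Moving Multiplier}

The following inequality is the core of the paper. Its proof uses nothing about the multiplier update, except that $\lambda_t$ is determined by the past and that its level lies in the set above.

\begin{theorem}[Routing Inequality]\label{thm:routing}
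With probability at least $1-5mT\delta$, for every level $\ell$ and every $t\le T$,
\[
\Reg(I_{\ell,t})+\sum_{s\in I_{\ell,t}}\lambda_s(\hat v_s-\Stack)\ \le\ (1+2^\ell)\rho .
\]
\end{theorem}

\begin{proof}
Write $g(x,y):=v(x,y)-\Stack$ and $f_s(x):=u(x,y_s)-\lambda_sg(x,y_s)$. For a level $\ell$, a depth $k$ and a time $t$, let
\[
S_k:=\{s\in I_{\ell,t}:\kappa_s\ge k\},\qquad D_k:=S_k\setminus S_{k+1},\qquad \xi_{k,s}:=\lambda_s\mathbf 1(\kappa_s=k)-2^\ell .
\]
Thus $D_k$ is the set of rounds played by $\ALG_{\ell,k}$. We first establish four events. Each is asserted for all $t\le T$ at once.

\paragraph{Regret of a copy.}
From the point of view of $\ALG_{\ell,k}$, the rest of the process is an adaptive adversary in the scalarized game. Its payoff in round $s$ is $f_s/(1+2^{\ell+1})$, up to a term that does not depend on $x$. So with probability at least $1-\delta$,
\begin{equation}\label{eq:copy}
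\sum_{s\in D_k}f_s(x_s)\ \ge\ \sum_{s\in D_k}f_s(x)-(1+2^{\ell+1})R\qquad\text{for all }x\in\X .
\end{equation}

\paragraph{Sampling error.}
Condition on the past, on $y_s$, and on the event that $\ell_s=\ell$ and the first $k-1$ coins are tails. The $k$th coin is then heads with probability $\alpha_s$. Hence $\xi_{k,s}$ has mean $\lambda_s\alpha_s-2^\ell=0$. Also $|\xi_{k,s}|\le2^\ell$.

For the analysis only, run one more copy of $\ALG$ on the rounds of $S_k$, with its own randomness. In round $s$ it chooses $x'_s$ before the $k$th coin is flipped. It faces $y_s$ with coefficients $(0,\xi_{k,s}/2^\ell)$, and it receives an independent signal for $(x'_s,y_s)$. It does not affect the real process. With probability at least $1-\delta$, its guarantee gives
\[
\sum_{s\in S_k}\xi_{k,s}\,g(x,y_s)\ \le\ \sum_{s\in S_k}\xi_{k,s}\,g(x'_s,y_s)+2^\ell R\qquad\text{for all }x\in\X .
\]
The sum on the right is a martingale in $t$. Each increment lies in a predictable interval of length at most $2\lambda_s\le4\cdot2^\ell$. By Lemma~\ref{lem:azuma}, the sum stays at most $2^{\ell+1}R$ with probability at least $1-\delta$. Therefore, with probability at least $1-2\delta$,
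\begin{equation}\label{eq:sample}
\sum_{s\in S_k}\xi_{k,s}\,g(x,y_s)\ \le\ 3\cdot2^\ell R\qquad\text{for all }x\in\X .
\end{equation}

\paragraph{Signal noise and chain length.}
By Lemma~\ref{lem:azuma} again, with probability at least $1-\delta$,
\begin{equation}\label{eq:noise}
\sum_{s\in I_{\ell,t}}\lambda_s\big(\hat v_s-v(x_s,y_s)\big)\ \le\ 2^{\ell+1}R .
\end{equation}
Since $\alpha_s>1/2$, we have $\kappa_s\le m$ for all $s\le T$ with probability at least $1-T2^{-m}\ge1-\delta$.

Take a union bound over the $T$ levels and the depths $k\le m$. The total failure probability is at most $(3m+1)T\delta+\delta\le5mT\delta$. From now on, assume that all these events hold.

\paragraph{Telescoping.}
Fix $\ell$ and $t$, and let $k\le m$ be such that $S_k$ is nonempty. Apply the definition of $\Stack$ to the empirical distribution of $(y_s)_{s\in S_k}$. It gives a strategy $z_k\in\X$ with
\[
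\sum_{s\in S_k}u(z_k,y_s)=U^*(S_k)\qquad\text{and}\qquad\sum_{s\in S_k}g(z_k,y_s)\le0 .
\]
The first property gives
\[
\sum_{s\in D_k}u(z_k,y_s)=U^*(S_k)-\sum_{s\in S_{k+1}}u(z_k,y_s)\ \ge\ U^*(S_k)-U^*(S_{k+1}).
\]
The second property and \eqref{eq:sample} give
\[
\sum_{s\in D_k}\lambda_sg(z_k,y_s)=2^\ell\sum_{s\in S_k}g(z_k,y_s)+\sum_{s\in S_k}\xi_{k,s}\,g(z_k,y_s)\ \le\ 3\cdot2^\ell R .
\]
Using $x=z_k$ in \eqref{eq:copy}, we obtain
\[
\sum_{s\in D_k}f_s(x_s)\ \ge\ U^*(S_k)-U^*(S_{k+1})-(1+5\cdot2^\ell)R .
\]
This also holds when $S_k$ is empty. Sum over $k\le m$. Since $S_1=I_{\ell,t}$ and $S_{m+1}=\emptyset$, we get
\[
\Reg(I_{\ell,t})+\sum_{s\in I_{\ell,t}}\lambda_sg(x_s,y_s)\ \le\ m(1+5\cdot2^\ell)R .
\]
Adding \eqref{eq:noise} gives the claim, because $m(1+5\cdot2^\ell)R+2^{\ell+1}R\le7mR(1+2^\ell)$.
\end{proof}

\subsection{Pacing Separates Regret from Excess}

Theorem~\ref{thm:routing} bounds a weighted sum of regret and excess. The multiplier update turns this into a bound on each. Define
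\[
Q_{\ell,t}:=\Reg(I_{\ell,t})+\sum_{s\in I_{\ell,t}}\lambda_s(\hat v_s-\gamma),\qquad W_{\ell,t}:=\sum_{s\in I_{\ell,t}}w_s .
\]
The next lemma is deterministic.

\begin{lemma}[Pacing]\label{lem:pacing}
Run Algorithm~\ref{alg:main} for $n\le T$ rounds. Suppose that, for some $\Delta\ge0$, the following hold for all $t\le n$ and all levels $\ell$:
\begin{enumerate}
\item[(a)] $w_t\le\rho\lambda_t$, and $w_t=0$ if $\ell_t$ is the lowest level;
\item[(b)] $Q_{\ell,t}\le W_{\ell,t}+3\rho$;
\item[(c)] $W_{\ell,t}\le2^\ell(\rho+2\Delta|I_{\ell,t}|)$.
\end{enumerate}
Then $\Reg([n])\le4\rho L$ and $\sum_{t\le n}(\hat v_t-\gamma)\le7\rho L+4\Delta n$.
\end{lemma}

\begin{proof}
Let $p_t:=\eta(\hat v_t-\gamma)$ and $q_t:=\eta w_t/\lambda_t$. Then $|p_t|\le2\eta\le1/14$ and $0\le q_t\le1/4$. The update is
\[
\lambda_{t+1}=\lambda_t(1+p_t-q_t)+c_t,
\]
where $c_t\ge0$ is the correction made by the maximum.

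\paragraph{Regret.}
Since $1+p_t-q_t>1/2$, a positive correction requires $\lambda_t<2\lmin$. Such a round is on the lowest level, so $q_t=0$ and $c_t\le|p_t|\lambda_t\le4\eta\lmin$. Summing the updates and using $4\lmin T\le4\sqrt T\le\rho$, we get
\[
\sum_{s\le t}\big(\lambda_s(\hat v_s-\gamma)-w_s\big)\ \ge\ 4\rho(\lambda_{t+1}-\lmin)-\rho .
\]
Let $L_t$ be the number of levels visited in the first $t$ rounds. Sum (b) over these levels and use the subadditivity of regret. Together with the last display, this gives
\begin{equation}\label{eq:potential}
\Reg([t])+4\rho(\lambda_{t+1}-\lmin)\ \le\ 3\rho L_t+\rho .
\end{equation}
We have $\Reg([t])\ge-2T$, $L_t\le T$ and $\rho\ge7$. So \eqref{eq:potential} implies $\lambda_{t+1}\le\frac54+\frac{23}{28}T\le2T$ for all $t\le n$. As $\lmin>1/(2\sqrt T)$, it follows that $L_n\le1+\log_2(4T^{3/2})\le L$. Now \eqref{eq:potential} gives $\Reg([n])\le4\rho L$.

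\paragraph{Excess.}
In the given ranges of $p_t$ and $q_t$,
\[
\ln\frac{\lambda_{t+1}}{\lambda_t}\ \ge\ \ln(1+p_t)+\ln\Big(1-\frac{q_t}{1+p_t}\Big)\ \ge\ p_t-p_t^2-2q_t .
\]
Sum over $t\le n$, use $\ln(\lambda_{n+1}/\lmin)\le L$, and divide by $\eta$. This gives
\[
\sum_{t\le n}(\hat v_t-\gamma)\ \le\ 4\rho L+4\eta T+2\sum_{t\le n}\frac{w_t}{\lambda_t}.
\]
Here $4\eta T=T/\rho\le\rho$. By (c), the last sum is at most $\sum_\ell2^{-\ell}W_{\ell,n}\le\rho L+2\Delta n$, where $\ell$ runs over the visited levels. The claim follows.
\end{proof}

\subsection{A Reduction to External Regret: Known Stackelberg Value}

\begin{theorem}[Strategic Robustness from External Regret]\label{thm:known}
Let $\ALG$ be an $(R,\delta)$-base learner for any game, and let $\Stack\le V\le1$. Run Algorithm~\ref{alg:main} with $\gamma=V$. Set $w_t=2^{\ell_t}\rho$ on the first visit to each level other than the lowest, and $w_t=0$ otherwise. Against every optimizer, with probability at least $1-6mT\delta$,
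\[
\Reg([T])\le4\rho L,\qquad \max\Big\{\sum_{t=1}^T\hat v_t,\ \sum_{t=1}^Tv(x_t,y_t)\Big\}\le VT+8\rho L .
\]
Both error terms are $O(R\log T\log(T/\delta))$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:pacing} with $\Delta=0$. Conditions (a) and (c) hold by construction. On the event of Theorem~\ref{thm:routing}, we have $Q_{\ell,t}\le(1+2^\ell)\rho$ because $V\ge\Stack$. This bound equals $W_{\ell,t}+\rho$ on a visited level other than the lowest, and it is at most $2\rho$ on the lowest level. On an unvisited level $Q_{\ell,t}=0$. So (b) holds.

The lemma bounds the regret and gives $\sum_t\hat v_t\le VT+7\rho L$. By Lemma~\ref{lem:azuma}, $\sum_tv(x_t,y_t)\le\sum_t\hat v_t+R$ with probability at least $1-\delta$.
\end{proof}

\subsection{Optimal Rates with Bandit Feedback}

For Bayesian games with a known prior, a base learner comes from combining cross-learning~\cite{BGMMS23} with implicit exploration~\cite{Neu15}. Appendix~\ref{app:bandit} proves the following lemma.

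\begin{lemma}\label{lem:bandit}
Every Bayesian game with bandit feedback and known $F$ has an $(R,\delta)$-base learner with $R=O(\sqrt{KT\log(K/\delta)})$.
\end{lemma}

Taking $\delta=T^{-3}$ in Theorem~\ref{thm:known} gives the next result. In the corollaries, ``with high probability'' means with probability $1-O(1/T)$. Payoffs are bounded, so the bounds also hold in expectation.

\begin{corollary}\label{cor:bandit}
In every Bayesian game with bandit feedback, a learner who knows $F$ and $\Stack$ can guarantee regret and excess $O(\sqrt{KT\log(KT)}\log^2T)$ with high probability.
\end{corollary}

Regret $\Omega(\sqrt{KT})$ is unavoidable already with one type, for $T\ge K$~\cite{ACFS02}.

We now return to auctions. In each round the seller chooses an arbitrary rule that maps bids from $[K]$ to outcomes and to payments in $[0,1]$. We require only that a designated bid always pays zero. Values lie in $[0,1]$ and are drawn independently across buyers and rounds. A buyer knows her own value distribution, and she sees only her own outcome and payment.

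\begin{corollary}\label{cor:auction}
The following hold with high probability against every seller.
\begin{enumerate}
\item Suppose there is one buyer, with arbitrary valuations over an arbitrary outcome set. Given the optimal one-shot revenue $\mathrm{Rev}(F)$, she can guarantee regret $\tO(\sqrt{KT\log K})$ and total payment at most $T\cdot\mathrm{Rev}(F)+\tO(\sqrt{KT\log K})$.
\item Suppose there is one item and $N\le\mathrm{poly}(T)$ buyers, whose values have continuous positive densities on $[0,1]$. Each buyer has an algorithm with regret $\tO(\sqrt{KT\log K})$. If all buyers use these algorithms, the revenue is at most $T\cdot\mathrm{Myer}+\tO(N\sqrt{KT\log K})$, where $\mathrm{Myer}$ is the revenue of Myerson's optimal auction.
\end{enumerate}
\end{corollary}

\begin{proof}
For a given buyer, let $y_t$ be the list of outcomes and payments for her $K$ bids. It is determined by the seller's rule, his coins, and the other buyers' bids. A best response to a distribution over such lists defines an incentive compatible one-buyer mechanism. This mechanism is individually rational because one bid is free.

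For item 1, let $v$ be the payment. Then $\Stack\le\mathrm{Rev}(F)$, and Theorem~\ref{thm:known} applies with Lemma~\ref{lem:bandit}.

For item 2, let $\psi_j(\theta)\in[0,1]$ be the positive part of the ironed virtual value of buyer $j$. We use two facts from Myerson~\cite{Mye81}. First, in any incentive compatible and individually rational mechanism, her expected payment is at most $\E[\psi_j(\theta)\cdot\text{allocation}]$. Second, $\mathrm{Myer}=\E[\max_j\psi_j(\theta_j)]$.

Buyer $j$ takes $v=\text{payment}-\psi_j(\theta)\cdot\text{allocation}$. By the first fact $\Stack\le0$, so she can use Theorem~\ref{thm:known} with $V=0$ and $\delta=1/(NT^3)$. Sum the bounds on $\sum_t\hat v_t$ over the buyers. At most one item is allocated per round, so the revenue is at most $\sum_t\max_j\psi_j(\theta_{j,t})+\tO(N\sqrt{KT\log K})$. The second fact and Lemma~\ref{lem:azuma} finish the proof.
\end{proof}

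\section{Unknown Stackelberg Value}

We now remove the input $V$. In its place, the learner needs to estimate her own regret.

\begin{definition}\label{def:observable}
Regret is \emph{observable} if, for any set $I\subseteq[t-1]$ determined by the past, the learner can compute after round $t$ a number $r_t\in[-2,2]$ with
\[
\E[\,r_t\mid\text{past},x_t,y_t\,]=\Reg(I\cup\{t\})-\Reg(I).
\]
\end{definition}

\subsection{A Reduction with Unknown Value}

Within a run of Algorithm~\ref{alg:main}, let $r_t$ be the estimate for $I=I_{\ell_t,t-1}$. Define
\[
\widehat Q_{\ell,t}:=\sum_{s\in I_{\ell,t}}\big(r_s+\lambda_s(\hat v_s-\gamma)\big).
\]
The \emph{adaptive rebate} is $w_t=0$ on the lowest level, and otherwise
\begin{equation}\label{eq:rebate}
w_t:=\big(\widehat Q_{\ell_t,t}-2\rho-W_{\ell_t,t-1}\big)^+ .
\end{equation}
Algorithm~\ref{alg:unknown} restarts Algorithm~\ref{alg:main} in epochs, always with the same parameters $\rho,\eta,\lmin$.

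\begin{algorithm}[ht]
\caption{Robust Learning without the Stackelberg Value}\label{alg:unknown}
\KwIn{A base learner $\ALG$}
Play three rounds arbitrarily, and set $t_0=3$ and $\gamma_0=-1$\;
\For{$j=0,1,\dots$ while $t_j<T$}{
Set $n_j=\min\{\lfloor t_j/3\rfloor,\,T-t_j\}$ and $t_{j+1}=t_j+n_j$\;
Run a fresh instance of Algorithm~\ref{alg:main} for $n_j$ rounds, with target $\gamma_j$ and the adaptive rebate\;
Let $Z_j$ be the sum of $\hat v_t$ over these rounds\;
Set $\gamma_{j+1}=\min\{1,\ \gamma_j+(Z_j-n_j\gamma_j-7\rho L)^+/(4n_j)\}$\;
}
\end{algorithm}

\begin{theorem}\label{thm:unknown}
Let $\ALG$ be an $(R,\delta)$-base learner for a game in which regret is observable. Against every optimizer, with probability at least $1-16LmT\delta$, Algorithm~\ref{alg:unknown} satisfies
\[
\Reg([T])\le9\rho L^2,\qquad\sum_{t=1}^Tv(x_t,y_t)\le T\cdot\Stack+15\rho L^2 .
\]
Both error terms are $O(R\log^2T\log(T/\delta))$.
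\end{theorem}

\begin{corollary}\label{cor:full}
The following hold with high probability, without knowledge of $\Y$ or $\Stack$.
\begin{enumerate}
\item Let $\X\subset\mathbb R^d$ be compact and convex, and let $u(\cdot,y_t)$ and $v(\cdot,y_t)$ be linear and revealed after round $t$. Any OLO algorithm with regret $R$ for convex combinations of these functions and their negatives yields regret and excess $\tO(R+\sqrt T)$. A randomized algorithm must meet its bound with probability $1-T^{-3}$.
\item In every Bayesian game with full information, the learner can guarantee regret and excess $O(\sqrt{T\log(KT)}\log^3T)$ without knowing $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\delta=T^{-3}$. In item 1, the increments of regret lie in $[-2,2]$ and can be computed exactly, with one linear optimization over $\X$ per round.

In item 2, let the base learner run multiplicative weights separately for every type. Its regret is at most $\sqrt{2T\ln K}$ for each type, and hence also on average over $F$. Only the weights of the current type ever need to be evaluated. To observe regret, use
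\[
r_t=\max_{i}\sum_{s\in I\cup\{t\}}u(\theta_t,i,y_s)-\max_i\sum_{s\in I}u(\theta_t,i,y_s)-u(\theta_t,i_t,y_t).
\]
This lies in $[-2,2]$. It has the required mean because $U^*(S)=\E_\theta\max_i\sum_{s\in S}u(\theta,i,y_s)$ and $\theta_t$ is independent of the past and of $(x_t,y_t)$.
\end{proof}

In item 2, round $t$ takes $O(Kt)$ payoff evaluations. Neither this cost nor the error bound depends on the size of the type space or of $\Y$.

\subsection{Robustness under an Underestimate}

\begin{lemma}\label{lem:under}
Run Algorithm~\ref{alg:main} for $n\le T$ rounds with the adaptive rebate and a target $\gamma\in[-1,\Stack]$. With probability at least $1-7mT\delta$,
\[
\Reg([n])\le4\rho L,\qquad\sum_{t\le n}\hat v_t\le n\gamma+4n(\Stack-\gamma)+7\rho L .
\]
\end{lemma}

\begin{proof}
Let $\Delta:=\Stack-\gamma\in[0,2]$. For each level, $\widehat Q_{\ell,t}-Q_{\ell,t}$ is a martingale whose increments lie in predictable intervals of length $4$. Apply Lemma~\ref{lem:azuma} to both tails and all levels, and also apply Theorem~\ref{thm:routing}. With probability at least $1-7mT\delta$, for all $\ell$ and $t$,
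\begin{equation}\label{eq:under}
|\widehat Q_{\ell,t}-Q_{\ell,t}|\le2R\le\rho,\qquad Q_{\ell,t}\le(1+2^\ell)\rho+2^{\ell+1}\Delta|I_{\ell,t}| .
\end{equation}
We check the conditions of Lemma~\ref{lem:pacing}.

On the lowest level there are no rebates, so (a) and (c) are trivial. Condition (b) holds there because \eqref{eq:under} gives $Q_{\ell,t}\le2\rho+4\lmin T\le3\rho$.

On any other level, \eqref{eq:rebate} implies
\[
W_{\ell,t}=\max_{s\le t}\big(\widehat Q_{\ell,s}-2\rho\big)^+ .
\]
Hence $Q_{\ell,t}\le\widehat Q_{\ell,t}+\rho\le W_{\ell,t}+3\rho$, which is (b). For $s\le t$, \eqref{eq:under} gives
\[
\widehat Q_{\ell,s}-2\rho\le Q_{\ell,s}-\rho\le2^\ell(\rho+2\Delta|I_{\ell,t}|),
\]
which yields (c). Finally, $w_t$ is at most the positive part of the increment of $\widehat Q$, so $w_t\le2+2\lambda_t$. On these levels $\lambda_t\ge2\lmin>1/\sqrt T$. Thus $w_t\le(2\sqrt T+2)\lambda_t\le\rho\lambda_t$, which is (a).
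\end{proof}

\subsection{Proof of Theorem~\ref{thm:unknown}}

\begin{proof}
Let $J$ be the number of epochs, so $t_J=T$. Every epoch except possibly the last has $t_{j+1}\ge\frac65t_j$. Hence $J\le4\log_2T\le2L$.

Suppose $\gamma_j\le\Stack$, which is true for $j=0$. Conditionally on the past, Lemma~\ref{lem:under} applies to epoch $j$. Its conclusion gives
\[
\gamma_j+\frac{(Z_j-n_j\gamma_j-7\rho L)^+}{4n_j}\ \le\ \Stack\ \le\ 1 .
\]
So $\gamma_{j+1}\le\Stack$, and the truncation at $1$ has no effect. By induction, with probability at least $1-14LmT\delta$, the lemma's conclusion holds in every epoch and $\gamma_0\le\dots\le\gamma_J\le\Stack$. Assume this event.

\paragraph{Regret.}
By subadditivity, $\Reg([T])\le6+4\rho LJ\le9\rho L^2$.

\paragraph{Strategic Robustness.}
Since $3n_j\le t_j$, we have $4n_j\le t_{j+1}$. The definition of $\gamma_{j+1}$ therefore gives
\begin{align*}
Z_j&\le n_j\gamma_j+4n_j(\gamma_{j+1}-\gamma_j)+7\rho L\\
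&\le n_j\gamma_j+t_{j+1}(\gamma_{j+1}-\gamma_j)+7\rho L\\
&=t_{j+1}\gamma_{j+1}-t_j\gamma_j+7\rho L .
\end{align*}
Summing over the epochs and adding the first three rounds, we get
\[
\sum_{t=1}^T\hat v_t\ \le\ T\gamma_J+6+14\rho L^2\ \le\ T\cdot\Stack+6+14\rho L^2 .
\]
By Lemma~\ref{lem:azuma}, replacing $\hat v_t$ by $v(x_t,y_t)$ adds at most $R$, with probability at least $1-\delta$. Since $6+R\le\rho L^2$, the theorem follows.
\end{proof}

\section{Two Barriers at $T^{2/3}$}

Theorem~\ref{thm:known} allows partial feedback but needs the Stackelberg value. Theorem~\ref{thm:unknown} does not need the value but requires observable regret. These two advantages cannot be combined.

\begin{theorem}\label{thm:lb-bandit}
For every $T\ge8$ there are two games with two learner actions and one optimizer action, in which the signal consists of $v(x_t,y_t)$ and an unbiased $\pm1$ sample of $u(x_t,y_t)$, with the following property. Any learner who is not told which game is played has expected regret or expected excess at least $T^{2/3}/24$ in one of them.
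\end{theorem}

Both games have a base learner with $R=\tO(\sqrt T)$~\cite{ACFS02}, so the loss comes only from not knowing $\Stack$.

One may also ask for a single learner that caps several observed payoffs. At the $\sqrt T$ rate this fails already for two, even if regret is ignored.

\begin{theorem}\label{thm:lb-two}
Let $T=B^3$, where $B\ge2$ is a power of two. There is a family of finite games with a common set of at most $4T^2$ learner actions, each game having payoffs $u,v_1,v_2$ in $[-1,1]$, such that:
\begin{enumerate}
\item In each game, every best response to every mixed strategy gives $v_1\le1/T$ and $v_2\le1/T$.
\item Consider any learner who is not told which game is played but sees all three payoff vectors after each round. In some game of the family, some oblivious optimizer achieves $\E\sum_tv_i(x_t,y_t)\ge T^{2/3}/12$ for some $i\in\{1,2\}$.
\end{enumerate}
\end{theorem}

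In the same games, Corollary~\ref{cor:full} caps either one of the two payoffs at $\tO(\sqrt T)$ while keeping regret $\tO(\sqrt T)$. Both theorems are proved in Appendix~\ref{app:lower}.

\section{Conclusion}

Against an optimizer whose payoff can be observed, strategic robustness costs only a polylogarithmic factor over external regret. This holds in every game, provided the learner either knows the Stackelberg value or can observe her regret. The sufficiency of OLO, found in first-price auctions by~\cite{CLWZ26}, is therefore a general phenomenon. We have not optimized the logarithmic factors, and it is open whether any are necessary. It also remains to find the optimal rate for capping a given number of payoffs, which would interpolate between our setting and that of swap regret.

\appendix

\section{Useful Lemmas}

Both lemmas are standard.

\begin{lemma}[Maximal Azuma--Hoeffding inequality]\label{lem:azuma}
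Let $X_1,\dots,X_T$ be martingale differences, each lying in a predictable interval of length at most $c$. With probability at least $1-\delta$, for all $t\le T$,
\[
\sum_{s\le t}X_s\le c\sqrt{T\ln(1/\delta)/2}.
\]
Under our convention on $R$, the right side is at most $cR/2$.
\end{lemma}

\begin{lemma}[Multiplicative weights]\label{lem:mw}
Let $\hat c_1,\dots,\hat c_T\in[0,\infty)^K$ and $\beta>0$, and let $x_t(i)\propto\exp(-\beta\sum_{s<t}\hat c_s(i))$. Then
\[
\sum_t\langle x_t,\hat c_t\rangle\le\min_i\sum_t\hat c_t(i)+\frac{\ln K}{\beta}+\frac\beta2\sum_t\sum_ix_t(i)\,\hat c_t(i)^2 .
\]
\end{lemma}

\section{Proof of Lemma~\ref{lem:bandit}}\label{app:bandit}

\begin{proof}
Convert the scalarized payoffs into the losses
\[
c_t(\theta,i):=\tfrac12\big(1-a_tu(\theta,i,y_t)-b_tv(\theta,i,y_t)\big)\in[0,1].
\]
Let $\beta:=\sqrt{\ln(K/\delta)/(KT)}$. The algorithm uses
\[
x_t(i\mid\theta)\propto\exp\Big(-\beta\sum_{s<t}\hat c_s(\theta,i)\Big),\qquad
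\hat c_t(\theta,i):=\frac{c_t(\theta,i)\,\mathbf 1(i_t=i)}{q_t(i)+\beta},
\]
where $q_t(i):=\E_{\theta\sim F}\,x_t(i\mid\theta)$. Let $\E_t$ denote expectation given the past and the adversary's move in round $t$. Under $\E_t$, the action $i_t$ has law $q_t$.

Put $Y_t:=\E_\theta\langle x_t(\cdot\mid\theta),\hat c_t(\theta,\cdot)\rangle\in[0,1]$ and $Z_t:=1/(q_t(i_t)+\beta)$. Apply Lemma~\ref{lem:mw} to each type and average over $F$. This gives
\begin{equation}\label{eq:mw}
\sum_tY_t\le\E_\theta\min_i\sum_t\hat c_t(\theta,i)+\frac{\ln K}\beta+\frac\beta2\sum_tZ_t .
\end{equation}
We bound the three random sums. Each bound fails with probability at most $\delta/3$.

First, $\E_tY_t\ge\E_\theta\langle x_t(\cdot\mid\theta),c_t(\theta,\cdot)\rangle-\beta K$. By Lemma~\ref{lem:azuma}, the algorithm's total expected loss is at most $\sum_tY_t+\beta KT+\sqrt{T\ln(3/\delta)/2}$.

Second, for $c\in[0,1]$ and $q>0$ we have $\frac{\beta c}{q+\beta}\le\frac{\beta c}{q+\beta c}\le\ln(1+\beta c/q)$. Hence $\E_te^{\beta\hat c_t(\theta,i)}\le e^{\beta c_t(\theta,i)}$. It follows that $\E_\theta\sum_i\exp\big(\beta\sum_t(\hat c_t-c_t)(\theta,i)\big)$ has expectation at most $K$. The inequalities of Markov and Jensen give
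\[
\E_\theta\max_i\sum_t(\hat c_t-c_t)(\theta,i)\le\frac{\ln(3K/\delta)}\beta .
\]

Third, the same elementary inequality gives $\E_te^{\beta Z_t}\le1+\beta K$. By Markov's inequality, $\sum_tZ_t\le KT+\ln(3/\delta)/\beta$.

Substituting these bounds into \eqref{eq:mw}, the regret is $O(\sqrt{KT\ln(K/\delta)}+\ln(1/\delta))$. The second term exceeds the first only when the first exceeds $T$, in which case the claim is trivial.
\end{proof}

\section{Proofs of the Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lb-bandit}]
Let $\varepsilon:=T^{-1/3}\le1/2$. In both games, action $1$ has $(u,v)=(0,0)$. Action $2$ has $(u,v)=(-\varepsilon,1)$ in game $G_-$ and $(u,v)=(\varepsilon,1)$ in game $G_+$. Let $n$ be the number of plays of action $2$. In $G_-$ we have $\Stack=0$, so the excess is $n$. In $G_+$ the regret is $\varepsilon(T-n)$.

Suppose $\E_-[n]\le T^{2/3}/24$. Each play of action $2$ contributes $\varepsilon\ln\frac{1+\varepsilon}{1-\varepsilon}\le3\varepsilon^2$ to the Kullback--Leibler divergence between the two transcripts. The total divergence is therefore at most $1/8$. By Pinsker's inequality, $\E_+[n]\le\E_-[n]+T/4\le T/2$. So the expected regret in $G_+$ is at least $T^{2/3}/2$.
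\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-two}]
The games are indexed by sign vectors $\sigma\in\{\pm1\}^T$. The optimizer has an action $0$, for which all payoffs vanish, and actions $t\in[T]$. Split $[T]$ into $B$ consecutive blocks of length $B^2$. Let $k=k(t)$ be the block of $t$, and let $e(t)\in[B^2]$ be its position in that block.

A learner action is a pair $(\tau,h)$. Here $\tau\in\{0,\frac1T,\frac2T,\dots,B\}$, and $h$ is a column of a fixed $B^2\times B^2$ Hadamard matrix or the negative of one. There are $2B^2(BT+1)\le4T^2$ such pairs. Let $j=j(\tau):=\max\{1,\lceil\tau\rceil\}$, and let $\omega_i:=1-i/(2B)$ for $i\in[B]$. Define
\[
z(\tau,t):=\max\{-1,\min\{1,2(\tau-k)+1\}\},\qquad b:=\mathbf 1(j=k)\Big(\frac1B-\sigma_th_{e(t)}\Big).
\]
Then $|b|\le2$, and $z=\mathrm{sign}(j-k)$ whenever $j\ne k$. The payoffs are
\[
v_1=\frac{z+b}3,\qquad v_2=\frac{b-\omega_jz}3,\qquad u=-\frac1{2B}\int_0^\tau z(s,t)\,ds-\frac b{8BT^2}.
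\]

\paragraph{Best responses cap both payoffs.}
Let $(\tau,h)$ be a best response to $\mu$. The function $Z(s):=\sum_{t\ge1}\mu_tz(s,t)$ is $2$-Lipschitz, and $Z(0)\le0\le Z(B)$.

Suppose $Z(\tau)>3/T$. Then $\tau>0$, and lowering $\tau$ by $1/T$ raises the expected first term of $u$ by more than $1/(2BT^2)$. The second term changes by at most $1/(2BT^2)$. This contradicts optimality. The case $Z(\tau)<-3/T$ is symmetric, so $|Z(\tau)|\le3/T$.

For the given $\tau$, the vector $h$ minimizes the expectation of $b$. Let $w\in\mathbb R^{B^2}$ be the restriction of $\mu$ to block $j$. By Parseval's identity, some signed column $h'$ satisfies
\[
\sum_{t:\,k(t)=j}\mu_t\sigma_th'_{e(t)}\ \ge\ \|w\|_2\ \ge\ \|w\|_1/B .
\]
So the expectation of $b$ under $(\tau,h)$ is at most $0$. Together with $|Z(\tau)|\le3/T$, this proves item 1.

\paragraph{No learner caps both payoffs.}
Draw $\sigma$ uniformly, and let the optimizer play action $t$ in round $t$. The learner's action in round $t$ is independent of $\sigma_t$. We have
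\[
\omega_kv_1+v_2=\frac13\Big(\frac{j-k}{2B}\,z+(1+\omega_k)\,b\Big).
\]
If $j\ne k$, this is at least $1/(6B)$. If $j=k$, its expectation over $\sigma_t$ is at least $1/(3B)$.

Let $G_i(k)$ be the expected total of $v_i$ over the first $k$ blocks. Summing over the rounds and then summing by parts gives
\[
G_2(B)+\frac12G_1(B)+\frac1{2B}\sum_{k=1}^{B-1}G_1(k)\ \ge\ \frac T{6B}=\frac{T^{2/3}}6 .
\]
The coefficients on the left add up to less than $2$. So $G_i(k)\ge T^{2/3}/12$ for some $i$ and $k$, and the same bound holds for some fixed $\sigma$. In that game, the optimizer who plays the first $k$ blocks and then switches to action $0$ proves item 2.
\end{proof}

\end{document}
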